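\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\M}{{\mathcal M}_{\xi}}
\newcommand{\Ms}{{\mathcal M}^{s}_{\xi}}
\newcommand{\St}{{\mathfrak M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Complete intersections in a moduli space of bundles]
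{Deformations and isomorphisms of complete intersections in the moduli
space of semistable vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\M$ be the moduli space of semistable vector bundles of rank
$n\geq 2$ and determinant $\xi$, of arbitrary degree, over a curve $X$
of genus $g\geq 2$. Let $Y\subset\M$ be a complete intersection of
dimension at least three, of any multidegree and with any singularities,
whose strictly semistable locus has codimension at least four in $Y$. We
prove that the moduli space of pairs $(X,Y)$ is the universal
deformation space of $Y$, and that every isomorphism between two such
complete intersections extends uniquely to the ambient moduli spaces. In
particular, we find all the genera, ranks and degrees for which the
Kodaira-Spencer map of every Calabi-Yau hypersurface of $\M$ is an
isomorphism. For rank two, odd degree and $g\geq 3$, the deformation
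theorem is proved for all complete intersection surfaces as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq 2$, an
integer $n\geq 2$, and a line bundle $\xi$ over $X$ of degree $d$. Put
$h=\gcd(n,d)$; we do not assume that $h=1$. The moduli space $\M$ of
semistable vector bundles over $X$ of rank $n$ and determinant $\xi$ is
a projective variety of dimension $\delta=(n^2-1)(g-1)$. Its stable
locus $\Ms$ is smooth. The Picard group of $\M$ is generated by an ample
line bundle $\Theta$, and the canonical line bundle is $\Theta^{-2h}$
\cite{DN}. We write ${\mathcal F}(k)$ for ${\mathcal F}\otimes\Theta^k$.

A \emph{complete intersection} of multidegree $(k_1,\dots,k_c)$, where
$c\geq 1$ and $k_i\geq 1$, is a subscheme $Y\subset\M$ of dimension
$\delta-c$ defined by sections $f_i\in H^0(\M,\Theta^{k_i})$. It may be
singular, reducible or nonreduced. Put $Y^s=Y\cap\Ms$. We call $Y$
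\emph{admissible} if $\dim Y\geq 3$ and $Y\setminus Y^s$ is empty or of
codimension at least four in $Y$. If $h=1$, then every complete
intersection of dimension at least three is admissible. Every
hypersurface is admissible, except in the cases
\begin{equation}\label{exc}
(g,n)=(2,2),\qquad (g,n,h)=(3,2,2),\qquad (g,n,h)=(2,3,3).
\end{equation}

Varying the curve $X$ and the equations $f_i$ produces deformations of
$Y$. So there is a Kodaira-Spencer map from the tangent space of the
local moduli space $\cN$ of pairs $(X,Y)$ to the space $T^1(Y)$ of all
first order deformations of the scheme $Y$. For smooth $Y$ we have
$T^1(Y)=H^1(Y,T_Y)$. Biswas and Brambila-Paz proved that this map is an
isomorphism when $h=1$, the subvariety $Y$ is a smooth anticanonical
divisor, and $(g,n)\neq(2,2),(2,3),(3,2)$ \cite[Theorem 3.3]{BB2}. Our
main result [Theorems \ref{main} and \ref{torelli}] is the following.

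\medskip
\emph{For every admissible complete intersection $Y\subset\M$, the
Kodaira-Spencer map is an isomorphism, and the smooth space $\cN$ is the
universal deformation space of $Y$. If $Y'\subset{\mathcal M}_{\xi'}$ is
another admissible complete intersection, for any curve, rank, degree
and multidegree, then every isomorphism $Y'\to Y$ extends uniquely to an
isomorphism ${\mathcal M}_{\xi'}\to\M$.}
\medskip

Thus we have an exact sequence
\begin{equation}\label{seq}
0\lra\bigoplus_{i=1}^c H^0(Y,\cO_Y(k_i))\lra T^1(Y)\lra H^1(X,T_X)\lra 0 .
\end{equation}
A hypersurface of degree $k$ therefore has
$3g-4+\dim H^0(\M,\Theta^k)$ moduli, outside the cases \eqref{exc}. In
each of these cases the deformation theorem is false for a general
Calabi-Yau hypersurface [Corollary \ref{cy}]. These examples also show
that neither of the numbers three and four in the definition of
admissibility can be lowered in general.

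For surfaces, with $h=1$ and $(g,n)\neq(2,2)$, we show that the
Kodaira-Spencer map is always injective. It is an isomorphism for every
multidegree if $n=2$, and for all but finitely many multidegrees if
$n\geq 3$ [Theorem \ref{surf}]. We have not been able to decide the
remaining multidegrees.

The proofs depend on the following result [Theorem \ref{van}]. For
$x\in X$, let $\cA_x$ be the reflexive extension to $\M$ of the vector
bundle over $\Ms$ whose fiber at $E$ is the space of trace zero
endomorphisms of $E_x$.

\medskip
\emph{If $(g,n)\neq(2,2)$, then $\cA_x$ is a maximal Cohen-Macaulay
sheaf, and $H^i(\M,\cA_x(k))=0$ for $0<i<\delta$ and $k\in{\mathbb Z}$,
except when $(i,k)$ is $(1,0)$ or $(\delta-1,-2h)$.}
\medskip

For $h=1$ some of these groups have been studied before, under
restrictions on the genus. The twist $k=0$ is treated by Narasimhan and
Ramanan \cite{NR2}, who deduced that the deformations of $\M$ come from
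$X$; see \cite{Hi} for the stable locus when $h>1$. The case $k=-2$,
$i\leq 2$ is the main lemma of \cite{BB1} and \cite{BB2}. The twist
$k=-1$ occurs in the semiorthogonal decompositions of \cite{BM} and
\cite{LM1}. Lee and Moon also proved that the restricted Poincar\'e
bundle itself has no intermediate cohomology in any twist \cite{LM1}.

We combine the Hecke correspondence of \cite{NR2} with Teleman's
theorems on the moduli stack \cite{Te1}, \cite{Te2}; compare \cite{LM2}.
The singularities of $\M$ are handled by a theorem of Van den Bergh
\cite{VdB}. The passage from vanishing theorems to deformations follows
the classical case of complete intersections in projective and
homogeneous spaces \cite{Se}, \cite{Bor}. The extension of isomorphisms
uses Grothendieck's method of formal neighborhoods \cite{Gr}.

\section{Cohomology of the universal adjoint bundle}

The variety $\M$ is locally factorial \cite{DN} and has rational
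singularities \cite{Bou}, so it is Gorenstein. The Kodaira vanishing
theorem for rational singularities gives
\begin{equation}\label{kod}
H^i(\M,\Theta^k)=0\quad\text{if } i>0,\ k>-2h,
\quad\text{or if } i<\delta,\ k<0 .
\end{equation}
The complement of $\Ms$ is a union of loci of direct sums
$E_1\oplus E_2$ of bundles of equal slope. If the ranks are $n_1$ and
$n_2$, such a locus has codimension $2n_1n_2(g-1)-1$. This number is
three in the last two cases of \eqref{exc}, and it is at least five
outside \eqref{exc}. This proves the assertion on the admissibility of
hypersurfaces made in the introduction.

Let $\St_\xi$ be the smooth stack of all vector bundles $E$ of rank $n$
over $X$ equipped with an isomorphism $\det E\cong\xi$. Let $\cU$ be the
universal bundle over $X\times\St_\xi$, let $\Ad(\cU)$ be its bundle of
trace zero endomorphisms, and put $\cL=(\det R\Gamma(X,\cU))^{-1}$. The
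semistable substack has a natural map $q:\St^{ss}_\xi\to\M$. The functor
$q_*$ is given by taking invariants under a reductive group, so it is
exact and preserves coherence. Since $\det\cU_x$ is trivial for every
$x\in X$, the description of $\Theta$ as a determinant bundle in
\cite{DN} gives $q^*\Theta=\cL^{n/h}$.

Define
\[
\cA=(\mathrm{Id}_X\times q)_*\Ad(\cU),\qquad \cA_x=q_*\Ad(\cU_x).
\]
By exactness, $\cA$ is flat over $X$ with fibers $\cA_x$. Over
$X\times\Ms$ it is the adjoint bundle of the universal projective
bundle. Viewing $\cU$ as a family parametrized by $X$, we get an
infinitesimal deformation map from $T_xX$ to $H^1(\St_\xi,\Ad(\cU_x))$,
and hence to $H^1(\M,\cA_x)$.

\begin{theorem}\label{van}
Assume that $(g,n)\neq(2,2)$, and take $x\in X$.
\begin{enumerate}
\item The sheaf $\cA_x$ is maximal Cohen-Macaulay.
\item If $0<i<\delta$, or if $i=0$ and $k\leq 0$, then
$H^i(\M,\cA_x(k))=0$, unless $(i,k)=(1,0)$ or $(\delta-1,-2h)$.
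\item The map $T_xX\to H^1(\M,\cA_x)$ is an isomorphism, and $\cA_x$ has
no other cohomology.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first computes the cohomology over
the whole stack. An \emph{evaluation bundle} is a tensor product of
vector bundles associated to $\cU_{z_1},\dots,\cU_{z_m}$ by
representations of $\mathrm{SL}_n$, where $z_1,\dots,z_m\in X$.

\begin{lemma}\label{stack}
The following hold for every $\xi$.
\begin{enumerate}
\item If $j<0$ and $\cW$ is an evaluation bundle, then
$H^i(\St_\xi,\cW\otimes\cL^j)=0$ for all $i$.
\item If $j>0$, then $H^i(\St_\xi,\Ad(\cU_x)\otimes\cL^j)=0$ for all
$i>0$.
\item The map $T_xX\to H^1(\St_\xi,\Ad(\cU_x))$ is an isomorphism, and
$\Ad(\cU_x)$ has no other cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following theorem of Teleman \cite{Te1}, \cite[\S 9]{Te2}.
Suppose that $\xi$ is trivial, that $j\geq 0$, and that $\cW$ is the
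evaluation bundle given by irreducible representations, placed at
distinct points, whose highest weights have level at most $j$. Then
$\cW\otimes\cL^j$ has no higher cohomology.

For $z\in X$ and $0\leq r<n$, consider the stack of inclusions
$E'\subset E$, where $E\in\St_\xi$ and $Q=E/E'$ is an $r$ dimensional
quotient of $E_z$. It has projections $a$ to $\St_\xi$ and $b$ to
$\St_{\xi(-rz)}$, and both are Grassmann bundles. For $b$, the bundle
$Q\subset E'(z)_z$ is the tautological subbundle, so
$\cO_b(1)=(\det Q)^{-1}$ is the Pl\"ucker line bundle. From the
definition of $\cL$ we have
\begin{equation}\label{det}
a^*\cL=b^*\cL\otimes\cO_b(1).
\end{equation}
If the evaluation bundle $\cW$ does not involve the point $z$, then
$a^*\cW=b^*\cW$, and hence
\begin{equation}\label{hecke}
H^i(\St_\xi,\cW\otimes\cL^j)=
H^i\big(\St_{\xi(-rz)},\cW\otimes\cL^j\otimes Rb_*\cO_b(j)\big).
\end{equation}

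Take $r=1$ and $j<0$. Then $Rb_*\cO_b(j)$ is either zero or an
evaluation bundle placed in degree $n-1\geq 1$. So (1) follows from
\eqref{hecke} by induction on $i$, for all $\xi$ and $\cW$ at once.

Next take $j\geq 0$, $z\neq x$ and $r\equiv d\pmod n$. Tensoring by a
line bundle identifies $\St_{\xi(-rz)}$ with $\St_{\cO_X}$, preserving
$\cL$ and the evaluation bundles. Now $Rb_*\cO_b(j)$ is the evaluation
bundle at $z$ whose highest weight is $j$ times a fundamental weight (or
zero, if $r=0$). The adjoint representation has level two. Thus
Teleman's theorem gives (2) for $j\geq 2$. With $j=0$ it shows that
$\cO_{\St_\xi}$ has no higher cohomology. Also $H^0(\St_\xi,\cO)=\C$,
because the unstable locus has codimension at least two.

For the two remaining levels take $r=1$ and $z=x$. Let $H$ be the kernel
of $E_x\to Q$. The relative tangent bundles are $T_a=\Hom(H,Q)$ and
$T_b=\Hom(Q,H)\otimes T_xX$. So $T_a\cong\Omega^1_b$, as observed in
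\cite{NR2}. Since $Ra_*T_a=\Ad(\cU_x)$, we obtain
\[
H^i(\St_\xi,\Ad(\cU_x)\otimes\cL^j)\cong
H^i\big(\St_{\xi(-x)},\cL^j\otimes Rb_*(\Omega^1_b\otimes\cO_b(j))\big).
\]
For $j=1$ the direct image is zero, which completes (2). For $j=0$ it is
$\cO[-1]$. Hence the cohomology of $\Ad(\cU_x)$ is one dimensional and
lies in degree one.

It remains to see that the deformation map is nonzero. Let $\PP^1$ be a
line in a fiber of $b$. The pullback ${\mathcal E}$ of $\cU$ to
$X\times\PP^1$ fits in an exact sequence
\[
0\lra E'\boxtimes\cO_{\PP^1}\lra{\mathcal E}\lra\cO_{x\times\PP^1}(-1)\lra 0 .
\]
So the first direct image of
${\mathcal E}_1={\mathcal E}\otimes\cO_{\PP^1}(-1)$ on $X$ is a torsion
sheaf of length one at $x$. By base change, the restrictions of
${\mathcal E}_1$ to $x\times\PP^1$ and to $2x\times\PP^1$ both have a one
dimensional $H^1$. For a trivial first order deformation the second
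dimension would be twice the first. This proves (3).
\end{proof}

\begin{lemma}\label{quant}
If $(g,n)\neq(2,2)$ and $j\geq -n$, then the restriction map
\[
H^i(\St_\xi,\Ad(\cU_x)\otimes\cL^j)\lra H^i(\St^{ss}_\xi,\Ad(\cU_x)\otimes\cL^j)
\]
is an isomorphism for all $i$.
\end{lemma}

\begin{proof}
Consider an unstable Harder-Narasimhan stratum, with normal bundle
$\nu$. Let the graded pieces $E_1,\dots,E_s$ have ranks $n_a$ and slopes
$\mu_1>\dots>\mu_s$. Let $\C^*$ act on $E_a$ with weight
$w_a=N(\mu_a-d/n)$, where $N>0$ clears the denominators. This is a group
of automorphisms of the point $\bigoplus E_a$ of $\St_\xi$.

We apply Teleman's criterion \cite[\S\S 2, 8, 9]{Te2}, \cite[\S 1]{TW}:
a vector bundle ${\mathcal F}$ has no cohomology with supports in the
stratum if all the weights of ${\mathcal F}\otimes\det\nu$ at the points
$\bigoplus E_a$ are negative. We recall the reason. That cohomology has
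a filtration whose graded pieces are computed over the stack of such
direct sums. The coefficients are ${\mathcal F}\otimes\det\nu$, tensored
with symmetric powers of $\nu$ and of the duals of
$R\Gamma(X,E_b^*\otimes E_a)[1]$, $a<b$. These symmetric powers have
weights $\leq 0$, so the central $\C^*$ has no invariants. Only finitely
many strata have codimension below a given bound. It therefore suffices
to check the criterion for each stratum.

Put
\[
P=\sum_{a<b}n_an_b(\mu_a-\mu_b)(w_a-w_b),\qquad
P'=\sum_{a<b}n_an_b(w_a-w_b).
\]
The fiber of $\nu$ is $\bigoplus_{a<b}H^1(X,E_a^*\otimes E_b)$, and the
summand indexed by $(a,b)$ has dimension $n_an_b(\mu_a-\mu_b+g-1)$. So
$\det\nu$ has weight $-P-(g-1)P'$. As $\sum n_aw_a=0$, the weight of
$\cL$ is $-\sum w_a\chi(E_a)=-P/n$. The weights of $\Ad(\cU_x)$ are at
most $w_1-w_s$. Finally,
\[
P'=\sum_{t=1}^{s-1}(w_t-w_{t+1})(n_1+\dots+n_t)(n_{t+1}+\dots+n_s)
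\geq(n-1)(w_1-w_s).
\]
Hence every weight of $\Ad(\cU_x)\otimes\cL^j\otimes\det\nu$ is at most
\[
\big(1-(g-1)(n-1)\big)(w_1-w_s)-(1+j/n)P .
\]
This is negative under our assumptions.
\end{proof}

\begin{lemma}\label{cm}
If $(g,n)\neq(2,2)$, then $\cA_x$ is maximal Cohen-Macaulay.
\end{lemma}

\begin{proof}
We use the following theorem \cite{VdB}, \cite[\S 4.4]{SV}. Let $G$ be a
connected reductive group, and let $2\rho$ be the sum of its positive
roots. Let $W$ be a self-dual representation containing a point with
closed orbit and finite stabilizer. Let $\beta_i$ be the weights of $W$,
listed with multiplicity, and put
$\Sigma=\{\sum t_i\beta_i: -1<t_i\leq 0\}$. If the highest weight $\chi$
of an irreducible representation $V$ satisfies $\chi+2\rho\in\Sigma$,
then $(V^*\otimes\C[W])^G$ is a maximal Cohen-Macaulay $\C[W]^G$-module.

Take a point $E=F_1\oplus\dots\oplus F_s$ of $\M$, where the $F_a$ are
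stable of rank $r_a$, and not necessarily distinct. Put
$G=\operatorname{Aut}(E)/\C^*$ and $W=H^1(X,\Ad(E))$. By Luna's slice
theorem, $\M$ is \'etale locally isomorphic at $E$ to $\Spec\C[W]^G$ at
the origin \cite{La}. An equivariant vector bundle over the slice is
determined, over a saturated neighborhood of the fixed point, by its
fiber at that point. So $\cA_x$ corresponds to the module
$(\Ad(E_x)\otimes\C[W])^G$. The stable bundles near $E$ give points of
$W$ with closed orbit and trivial stabilizer.

Consider the maximal torus which scales the summands, and let $e_a$
denote the scaling factor on $F_a$. The nonzero weights of $W$ are the
$e_a-e_b$, $a\neq b$, with multiplicity
\[
\dim H^1(X,F_b^*\otimes F_a)=r_ar_b(g-1)+\epsilon_{ab},
\]
where $\epsilon_{ab}$ is $1$ if $F_a\cong F_b$ and $0$ otherwise. So $W$
is self-dual. We have $2\rho=\sum_{a<b}\epsilon_{ab}(e_a-e_b)$. It
therefore suffices to write each weight $\chi$ of the self-dual
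representation $\Ad(E_x)$ as
\[
\chi=\sum_{a<b}t_{ab}(e_a-e_b),\qquad |t_{ab}|<r_ar_b(g-1).
\]
This is clear for $\chi=0$, so let $\chi=e_a-e_b$. If $s=2$, then
$r_1r_2(g-1)\geq 2$, and we are done. If $s\geq 3$, choose a third index
$m$ and write
$\chi=\frac12(e_a-e_b)+\frac12(e_a-e_m)+\frac12(e_m-e_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Part (1) is Lemma \ref{cm}. For $k\geq -h$, Lemma \ref{quant} gives
\[
H^i(\M,\cA_x(k))=H^i(\St_\xi,\Ad(\cU_x)\otimes\cL^{kn/h}).
\]
So Lemma \ref{stack} proves (3), and also (2) for $k\geq-h$. It shows
moreover that $H^\delta$ vanishes in this range. The sheaf $\cA_x$ is
reflexive, and the trace form identifies it with its dual over $\Ms$,
hence over $\M$. Serre duality for maximal Cohen-Macaulay sheaves now
gives
\[
H^i(\M,\cA_x(k))^*=H^{\delta-i}(\M,\cA_x(-2h-k)).
\]
This reduces the case $k<-h$ to the one already treated.
\end{proof}

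Let $\phi$ and $\psi$ be the projections of $X\times\M$ to $X$ and $\M$.
Let $\alpha\in H^1(X\times\M,\cA\otimes\phi^*K_X)$ be the component
along $X$ of the trace free Atiyah class of $\cU$. Assume that
$(g,n)\neq(2,2)$. By Theorem \ref{van}(3) and base change, $\alpha$
induces an isomorphism $T_X[-1]\cong R\phi_*\cA$. Hence
\begin{equation}\label{zero}
H^1(X\times\M,\cA)=0,\qquad
\alpha:H^1(X,T_X)\xrightarrow{\ \sim\ }H^2(X\times\M,\cA).
\end{equation}
In the same way, Theorem \ref{van}(2) gives
\begin{equation}\label{neg}
H^i(X\times\M,\cA(-k))=0\quad\text{if } k\geq 1,\ i\leq\delta-1,\
(i,k)\neq(\delta-1,2h).
\end{equation}

\section{Deformations of a complete intersection}

Let $Y\subset\M$ be any complete intersection of dimension at least two.
By \eqref{kod}, the ring $R=\bigoplus_{k\geq0}H^0(\M,\Theta^k)$ is
Cohen-Macaulay. So $f_1,\dots,f_c$ is a regular sequence in $R$. Let $I$
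be the ideal that it generates. The ring $S=R/I$ is again
Cohen-Macaulay, and therefore, for all $k\in{\mathbb Z}$,
\begin{equation}\label{acm}
H^0(Y,\cO_Y(k))=S_k,\qquad H^i(Y,\cO_Y(k))=0\quad(0<i<\dim Y).
\end{equation}
The normal bundle of $Y$ is $N_Y=\bigoplus\cO_Y(k_i)$.

Choose an \'etale neighborhood $B$ of $X$ in the moduli stack of curves,
together with an extension of $\xi$ to the universal curve over $B$. The
relative moduli space is flat and projective over $B$, and after
shrinking $B$ the line bundle $\Theta$ extends to it. We define $\cN$ to
be the germ of its relative Hilbert scheme at the point $\gamma=(X,Y)$.
For a smooth anticanonical divisor this is the germ of the space
considered in \cite{BB2}. We have the Kodaira-Spencer map
\[
F:T_\gamma\cN\lra T^1(Y).
\]

The kernel of $T_\gamma\cN\to H^1(X,T_X)$ is $H^0(Y,N_Y)$. By
\eqref{kod}, the $c$-tuples of sections of the $\Theta^{k_i}$ form a
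vector bundle over $B$. Near $(f_1,\dots,f_c)$ their zero schemes form a
flat family, so we get a map from a smooth germ to $\cN$. Its
differential is surjective by \eqref{acm}. Consequently $\cN$ is smooth,
all its members are complete intersections, and the sequence
\begin{equation}\label{tn}
0\lra H^0(Y,N_Y)\lra T_\gamma\cN\lra H^1(X,T_X)\lra 0
\end{equation}
is exact.

\begin{theorem}\label{main}
If $Y$ is admissible, then $F$ is an isomorphism. The scheme $Y$ has no
nonzero vector fields, and the family parametrized by $\cN$ is its
universal formal deformation.
\end{theorem}

Write $T$ for the restriction to $Y^s$ of the tangent bundle of $\Ms$.
Let
\[
\kappa:H^1(X,T_X)\lra H^1(Y^s,T)
\]
be the Kodaira-Spencer map of the family of stable loci over $B$,
followed by restriction to $Y^s$. We need the following proposition.

\begin{proposition}\label{res}
If $Y$ is admissible, then $H^0(Y^s,T)=0$, the map $\kappa$ is an
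isomorphism, and
\[
H^0(Y^s,T(-k))=H^1(Y^s,T(-k))=0\qquad\text{for all } k\geq 1 .
\]
\end{proposition}

\begin{proof}
As $\delta>\dim Y\geq 3$, we have $(g,n)\neq(2,2)$, and so
$\delta\geq6$. We first check that
\begin{equation}\label{sum}
k_1+\dots+k_c>2h\qquad\text{if }\dim Y=3 .
\end{equation}
The sum is at least $\delta-3$, which settles the case $h=1$. Suppose
that $h>1$. The threefold $Y$ misses the strictly semistable locus,
whereas it meets every closed subvariety of $\M$ of codimension three.
So we are outside the cases \eqref{exc}, and then
$(n^2-1)(g-1)-3>2n\geq 2h$.

Let $\cA_Y$ be the restriction of $\cA$ to $X\times Y$, and let
${\mathcal K}$ be the kernel of $\cA\to\cA_Y$. The sheaf $\cA$ is maximal
Cohen-Macaulay, being flat over $X$ with fibers $\cA_x$. Hence $\cA_Y$
is maximal Cohen-Macaulay over $X\times Y$, and it is resolved by the
Koszul complex
\begin{equation}\label{koszul}
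\cdots\lra\bigoplus_{|J|=2}\cA(-k_J)\lra\bigoplus_{|J|=1}\cA(-k_J)\lra\cA ,
\end{equation}
where $J\subset\{1,\dots,c\}$ and $k_J=\sum_{j\in J}k_j$.

Let $k\geq 0$ and $i\leq 3$. For nonempty $J$ we have
$i+|J|-1\leq c+2\leq\delta-1$. Equality throughout is possible only if
$\dim Y=3$ and $|J|=c$. So \eqref{neg} and \eqref{sum} show that
$H^{i+|J|-1}(\cA(-k-k_J))=0$, and therefore $H^i({\mathcal K}(-k))=0$.
This gives the first of the isomorphisms
\begin{equation}\label{chain}
\begin{split}
H^i(X\times\M,\cA(-k))&\cong H^i(X\times Y,\cA_Y(-k))\\
&\cong H^i(X\times Y^s,\cA_Y(-k))\cong H^{i-1}(Y^s,T(-k)),
\end{split}
\end{equation}
for $i\leq 2$ and $k\geq0$. The second holds because $\cA_Y$ has depth
at least four along the complement of $X\times Y^s$. The third holds
because $\psi_*\cA_Y=0$ and $R^1\psi_*\cA_Y=T$ over $Y^s$. The vanishing
assertions now follow from \eqref{zero} and \eqref{neg}.

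It remains to identify $\kappa$. The universal projective bundle over
$X\times\Ms$ extends to the family over $B$. So for $v\in H^1(X,T_X)$,
the contraction of its Atiyah class with the corresponding deformation
class of $X\times\Ms$ is zero. Let $\beta$ be the component of the
Atiyah class along $\Ms$. Restricting to $Y^s$, we get
\[
\alpha\cup v+\beta\cup\kappa(v)=0\qquad\text{in } H^2(X\times Y^s,\cA_Y).
\]
The isomorphism $T\cong R^1\psi_*\cA_Y$ is the one induced by $\beta$.
Thus $\kappa$ is, up to sign, the composition of the isomorphisms
\eqref{zero} and \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $Y^s$ is a local complete intersection in the smooth variety
$\Ms$. So its tangent complex is $[T\to N_Y|_{Y^s}]$, in degrees zero
and one. Since $H^0(Y^s,T)=0$, it has no nonzero vector fields, and we
have an exact sequence
\begin{equation}\label{t1}
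0\lra H^0(Y^s,N_Y)\lra T^1(Y^s)\lra H^1(Y^s,T).
\end{equation}
The composition $T_\gamma\cN\to T^1(Y)\to T^1(Y^s)$ maps the sequence
\eqref{tn} to the sequence \eqref{t1}. On the left it induces the
restriction of sections of $N_Y$. This is bijective, as $Y$ is
Cohen-Macaulay and $Y\setminus Y^s$ has codimension at least two. On the
right it induces $\kappa$, which is bijective by Proposition \ref{res}.
Hence the composition is an isomorphism.

For the same reason of depth, the structure sheaf of $Y$, and that of
any first order deformation of $Y$, is the direct image of its
restriction to $Y^s$. So $Y$ has no nonzero vector fields, and
$T^1(Y)\to T^1(Y^s)$ is injective. Therefore $F$ is an isomorphism.

As $Y$ is projective and has no vector fields, its deformation functor
is prorepresentable. A map from a smooth formal germ to another formal
germ is an isomorphism if it is bijective on tangent spaces. This
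completes the proof.
\end{proof}

The sequence \eqref{seq} follows from \eqref{tn}. For Calabi-Yau
hypersurfaces we obtain a complete answer.

\begin{corollary}\label{cy}
Outside the cases \eqref{exc}, the map $F$ is an isomorphism for every
anticanonical divisor $D\subset\M$, and
\[
\dim T^1(D)=3g-4+\dim H^0(\M,\Theta^{2h}).
\]
In each of the cases \eqref{exc}, the map $F$ is not surjective for a
general pair $(X,D)$.
\end{corollary}

\begin{proof}
Only the last assertion needs a proof. If $(g,n)=(2,2)$, then $\M$ is
$\PP^3$ or a smooth intersection of two quadrics in $\PP^5$ \cite{NR1},
and $D$ is a K3 surface. The image of $F$ lies in the hyperplane of
$H^1(D,T_D)$ along which $\Theta|_D$ deforms.

If $(g,n,h)=(3,2,2)$ and $X$ is not hyperelliptic, then $\M$ is a
quartic in $\PP^7$ \cite{NR3}. So $D$ is a complete intersection of type
$(4,4)$ in $\PP^7$. If $(g,n,h)=(2,3,3)$, then $\M$ is a double cover of
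$\PP^8$ branched along a sextic \cite{La}, \cite{Or}. So $D$ is a
complete intersection of type $(6,6)$ in the weighted projective space
$\PP(1^9,3)$. In both cases $D$ can be smoothed by moving its two
equations. On the other hand, these moduli spaces are singular along the
strictly semistable locus \cite{NR1}, which has positive dimension. An
ample Cartier divisor meets this locus and is singular there. So every
member of $\cN$ is singular. If $F$ were surjective, then the family
over the smooth germ $\cN$ would be versal, and it would induce the
smoothing. This is a contradiction.
\end{proof}

\section{Extension of isomorphisms}

Let $X'$ be another curve of genus at least two, and let
${\mathcal M}_{\xi'}$ be a moduli space of semistable bundles over $X'$,
of any rank at least two and any determinant $\xi'$.

\begin{theorem}\label{torelli}
Let $Y\subset\M$ and $Y'\subset{\mathcal M}_{\xi'}$ be admissible
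complete intersections. Every isomorphism of schemes $Y'\to Y$ is the
restriction of a unique isomorphism ${\mathcal M}_{\xi'}\to\M$. In
particular, $\operatorname{Aut}(Y)$ is the stabilizer of $Y$ in
$\operatorname{Aut}(\M)$.
\end{theorem}

We need the Grothendieck-Lefschetz theorem \cite{Gr} for $Y$. Since $\M$
may be singular and $c$ is arbitrary, we include the argument.

\begin{lemma}\label{pic}
If $\dim Y\geq 3$, then $\operatorname{Pic}(Y)$ is generated by
$\Theta|_Y$.
\end{lemma}

\begin{proof}
Let $Y_m$ be the subscheme defined by $I^m$. The ring
$G=\bigoplus I^m/I^{m+1}$ is a polynomial ring over $S$ in the classes
of the $f_i$. Let $N$ be a line bundle over $Y$. Since
$H^2(Y,\cO_Y(k))=0$ for all $k$, it extends successively to line bundles
$N_m$ over $Y_m$. These define a line bundle $\widehat N$ over the
formal completion of $\M$ along $Y$.

Put $P=\bigoplus_kH^0(\widehat N(k))$. The $I$-adic filtration of
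$\widehat N$ gives a spectral sequence of $G$-modules, whose first term
in cohomological degree $i$ is
\[
E_1^i=\Big(\bigoplus_kH^i(Y,N(k))\Big)\otimes_SG .
\]
As $Y$ is Cohen-Macaulay, $H^i(Y,N(k))=0$ for $i\leq 1$ and $k\ll0$. So
for a fixed twist only finitely many steps of the filtration contribute
to $E_1^0$ and $E_1^1$, and $E^0_\infty=\operatorname{gr}P$. Moreover,
$E_1^0$ and $E_1^1$ are finitely generated over $G$, and $E_1^1$ is
killed by a power of the irrelevant ideal $S_+$. The boundaries form an
increasing chain of submodules of $E_1^1$. Hence only finitely many
differentials starting in cohomological degree zero are nonzero.
Therefore $\operatorname{gr}P$ is a finitely generated submodule of
$E_1^0$, and the quotient is killed by a power of $S_+$.

It follows that $P$ is a finitely generated $R$-module, that its
filtration is $I$-good, and that the quotient by the $m$-th step of the
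filtration has associated sheaf $N_m$. So the coherent sheaf over $\M$
defined by $P$ has completion $\widehat N$. This sheaf is invertible
near $Y$, and it restricts to $N$. Its double dual is a line bundle,
since $\M$ is locally factorial, and hence it is a power of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Let $R'$, $I'$, $S'$ be attached to $Y'$ as $R$, $I$, $S$ are to $Y$. By
Lemma \ref{pic}, an isomorphism $Y'\to Y$ identifies the two theta
bundles. By \eqref{acm} it comes from an isomorphism of graded rings
$S\cong S'$, which is unique up to the action of $\C^*$. We claim that
the resulting map $R\to S'$ lifts uniquely to a homomorphism of graded
rings $R\to R'$.

Let $C\subset\Spec R$ be the open subset lying over $\Ms$. It is the
principal $\C^*$-bundle associated to $\Theta$, so it is smooth. Put
$Z=C\cap\Spec S$. The tangent bundle $T_C$ descends to an extension
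${\mathcal D}$ of the tangent bundle of $\Ms$ by $\cO$. The part of degree
$-k$ of $H^i(Z,T_C|_Z)$ is $H^i(Y^s,{\mathcal D}|_{Y^s}(-k))$. By
\eqref{acm} and depth, $H^i(Y^s,\cO(-k))=0$ for $i\leq1$ and $k\geq1$.
Together with Proposition \ref{res}, this shows that
\begin{equation}\label{cone}
H^i(Z,T_C|_Z)_{-k}=0\qquad\text{for } i=0,1\text{ and } k\geq 1 .
\end{equation}

Let $Z_m$ be the open subscheme of $\Spec R'/(I')^m$ whose underlying
set is $Z$. The ring $R'/(I')^m$ is Cohen-Macaulay, and the complement
of $Z_m$ has codimension at least four. So
$H^0(Z_m,\cO)=R'/(I')^m$. Graded lifts $R\to R'/(I')^m$ are therefore
the same as equivariant morphisms $Z_m\to C$ extending the inclusion of
$Z$.

Since $C$ is smooth, the obstruction to extending such a morphism from
$Z_m$ to $Z_{m+1}$ lies in the part of degree zero of
\[
H^1\big(Z,\ T_C|_Z\otimes(I')^m/(I')^{m+1}\big).
\]
The extensions form a torsor under the corresponding part of $H^0$. For
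$m\geq 1$, the module $(I')^m/(I')^{m+1}$ is a direct sum of modules
$S(-k)$ with $k\geq m$. So both groups vanish by \eqref{cone}, and there
is a unique lift for each $m$. In any fixed degree $R'/(I')^m$ equals
$R'$ for large $m$. This proves the claim.

By symmetry we also get a homomorphism $R'\to R$. The uniqueness in the
claim, applied to the identity maps of $Y$ and $Y'$, shows that the two
homomorphisms are inverse to each other. They give the required
isomorphism ${\mathcal M}_{\xi'}\to\M$. Any other extension also preserves
the theta bundles, so it comes from a graded isomorphism $R\to R'$.
After rescaling by $\C^*$, this induces the chosen isomorphism
$S\cong S'$. Hence it is the one constructed above.
\end{proof}

Every Torelli theorem for the moduli spaces now applies to their
admissible complete intersections. For example, if $X$ and $X'$ have the
same genus $g\geq3$, and the ranks and degrees agree, then $Y\cong Y'$
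implies $X\cong X'$ by \cite{KP}.

\section{Deformations of surfaces}

In this section $h=1$, so $\M$ is smooth and $\cA$ is a vector bundle.
We write $\Omega^1$ for the cotangent bundle of $\M$.

\begin{theorem}\label{surf}
Assume that $h=1$ and $(g,n)\neq(2,2)$. Let $Y\subset\M$ be a complete
intersection of dimension two, and put $k=k_1+\dots+k_c$. Then $F$ is
injective. It is an isomorphism, and $\cN$ is the universal deformation
space of $Y$, in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $k\geq v(\delta+2)-1$, where $\Theta^v$ is very ample.
\end{enumerate}
\end{theorem}

The case of rank two requires a lemma. Let $n=2$, $g\geq 3$ and
$x\in X$. The bundle $\cU_x\otimes\cL$ descends to a vector bundle $\cV$
over $\M$, with $\det\cV=\Theta$ and $S^2\cV=\cA_x(1)$.

\begin{lemma}\label{mult}
If $\ell\geq\delta-4$, then the multiplication map
\[
H^0(\M,\cV)\otimes H^0(\M,\cV(\ell-1))\lra H^0(\M,S^2\cV(\ell-1))
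\]
is surjective.
\end{lemma}

\begin{proof}
Let $\PP$ be the bundle of one dimensional quotients of $\cV$, with
tautological line bundle $\zeta$. Then $\dim\PP=\delta+1$ and
$K_\PP=\zeta^{-2}\otimes\Theta^{-1}$. An elementary transformation of a
stable bundle of rank two and odd degree is semistable. So we have the
surjective Hecke morphism $\PP\to{\mathcal M}_{\xi(-x)}$. By \eqref{det},
$\zeta$ is the pullback of the theta bundle of ${\mathcal M}_{\xi(-x)}$,
which is globally generated \cite{Ra}. In view of the Koszul complex of
$H^0(\PP,\zeta)\otimes\cO_\PP\to\zeta$, it suffices to prove that
\[
H^i(\PP,\zeta^{1-i}\otimes\Theta^{\ell-1})=0\qquad(1\leq i\leq\delta+1).
\]
For $i=1$ this is \eqref{kod}. For $i=2$ it holds because $\zeta^{-1}$
has no cohomology on the fibers over $\M$. For $i=m+3$, with
$0\leq m\leq\delta-2$, the group is dual to
\begin{equation}\label{grp}
H^t(\PP,\zeta^m\otimes\Theta^{-\ell})=H^t(\M,S^m\cV(-\ell)),
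\qquad t=\delta-2-m .
\end{equation}

Suppose that $m\leq\ell-1$. By Serre duality over $\M$, and since
$\cV^*=\cV(-1)$, the dual of \eqref{grp} is
\[
H^{m+2}(\PP,K_\PP\otimes\zeta^{m+2}\otimes\Theta^{\ell-1-m}).
\]
The line bundle $\zeta^{m+2}\otimes\Theta^{\ell-1-m}$ is nef, of
numerical dimension at least $\dim\PP-1$. As $m+2>1$, the group vanishes
by the Kawamata-Viehweg theorem for nef line bundles \cite[\S 4.3]{Lz}.

Suppose now that $m\geq\ell$, so that $t\leq 2$. The line bundle
$\zeta^m\otimes\Theta^{-\ell}$ has negative degree on the curves
contracted by the Hecke morphism, and these curves cover $\PP$. This
settles the case $t=0$. If $t=1$ or $2$, then
$m-2\ell\leq 5-\delta<0$. The pullback of $S^m\cV(-\ell)$ by $q$ is
$S^m\cU_x\otimes\cL^{m-2\ell}$, which has no cohomology over $\St_\xi$
by Lemma \ref{stack}(1). The unstable locus of $\St_\xi$ has codimension
$g$. So \eqref{grp} vanishes if $t\leq g-2$. The only case left is
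$g=3$, $t=m=\ell=2$. There the group is $H^2(\M,\cA_x(-1))$, which is
zero by Theorem \ref{van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
We use the resolution \eqref{koszul}, now with $c=\delta-2\geq4$. If
$|J|\geq c-1$, then $k_J\geq 3>2h$, so the exception in \eqref{neg} does
not arise. We obtain $H^i({\mathcal K})=0$ for $i\leq2$. We also see that
$H^3({\mathcal K})=0$ if $H^\delta(X\times\M,\cA(-k))=0$. As in the proof
of Proposition \ref{res}, it follows that $H^0(Y,T)=0$, that $\kappa$ is
injective, and that $\kappa$ is bijective if this last group vanishes.
Comparing \eqref{tn} with \eqref{t1} gives the same conclusions for $F$.
Universality then follows as in Theorem \ref{main}.

Put $\ell=k-2\geq\delta-4$. We have
$R\psi_*(\cA\otimes\phi^*K_X)=\Omega^1$. So by Serre duality it remains
to prove that
\begin{equation}\label{bott}
H^1(\M,\Omega^1(\ell))=0 .
\end{equation}
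Recall that the Atiyah class $\operatorname{at}(W)$ of a vector bundle
$W$ is the class of its first jet sequence. A global section $u$ lifts
to its jet, so $\operatorname{at}(W)u=0$ in $H^1(\Omega^1\otimes W)$. In
particular,
\begin{equation}\label{c1}
f\cdot c_1(\Theta)=0\ \text{ in } H^1(\M,\Omega^1(\ell))
\qquad\text{for all } f\in H^0(\M,\Theta^\ell).
\end{equation}

In case (2), let ${\mathcal J}$ be the first jet bundle of $\Theta^v$. It
is globally generated, with determinant $\Theta^{v(\delta+1)-2}$.
Griffiths' theorem \cite[\S 7.3]{Lz} says that
$K_{\M}\otimes{\mathcal J}\otimes\det{\mathcal J}\otimes A$ has no higher
cohomology for every ample line bundle $A$. Hence
$H^1({\mathcal J}(\ell-v))=0$. The connecting homomorphism
$H^0(\Theta^\ell)\to H^1(\Omega^1(\ell))$ of
\[
0\lra\Omega^1(\ell)\lra{\mathcal J}(\ell-v)\lra\Theta^\ell\lra0
\]
is therefore surjective. It is zero by \eqref{c1}, and \eqref{bott}
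follows.

In case (1), take a reduced effective divisor $\Delta$ on $X$, and
consider the residue sequence
\[
0\lra\Omega^1\lra\psi_*\big(\cA\otimes\phi^*(K_X\otimes\cO_X(\Delta))\big)
\lra\bigoplus_{x\in\Delta}\cA_x\lra0 .
\]
By Theorem \ref{van}, $R^1\phi_*\cA(\ell)=0$. So the middle term,
twisted by $\Theta^\ell$, has first cohomology
$H^1(X,\phi_*\cA(\ell)\otimes K_X\otimes\cO_X(\Delta))$. This vanishes
when $\deg\Delta$ is large. Thus $H^1(\Omega^1(\ell))$ is spanned by the
images of the connecting maps
\[
\partial_x:H^0(\M,\cA_x(\ell))\lra H^1(\M,\Omega^1(\ell)).
\]

For $\Delta=x$, the dual of the residue sequence is
\[
0\lra\cA_x\lra R^1\psi_*(\cA\otimes\phi^*\cO_X(-x))\lra T_{\M}\lra0 .
\]
This is the Atiyah sequence of the projective bundle of $\cV$, because
its middle term parametrizes the first order deformations of a bundle
with a projective frame at $x$. So, up to a nonzero constant,
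$\partial_x(s)=\operatorname{tr}(s\circ\operatorname{at}(\cV))$.

Since $\cV(\ell-1)=\cV^*(\ell)$, Lemma \ref{mult} says that
$H^0(\cA_x(\ell))$ is spanned by the sections
\[
s=u\otimes u'-\tfrac12\langle u',u\rangle\,\mathrm{Id},\qquad
u\in H^0(\cV),\quad u'\in H^0(\cV^*(\ell)).
\]
The first term contributes
$\langle u',\operatorname{at}(\cV)u\rangle=0$ to $\partial_x(s)$. The
second contributes a multiple of $\langle u',u\rangle\,c_1(\Theta)$,
which is zero by \eqref{c1}. Hence every $\partial_x$ vanishes. This
proves \eqref{bott}, and the theorem.
\end{proof}

\begin{remark}
Let $g=n=2$ and $h=1$, so that $\M$ is an intersection of two quadrics
in $\PP^5$. The Euler and conormal sequences give
$H^i(\M,\Omega^1(\ell))=0$ for $i,\ell\geq1$. Dually,
$H^i(\M,T_{\M}(-k))=0$ for $i\leq2$ and $k\geq3$. We also have
$H^0(T_{\M})=0$ and $H^1(T_{\M})=H^1(X,T_X)$ \cite{NR2}. So $F$ is an
isomorphism for all hypersurfaces of degree $k\geq3$. It is not an
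isomorphism for smooth hypersurfaces of degree $2$, which are K3
surfaces. Nor is it for those of degree $1$, which are quartic del Pezzo
surfaces with two moduli, while $\dim\cN=8$. Thus, in rank two and odd
degree, these two families are the only exceptions among all the
complete intersections of dimension at least two.
\end{remark}

\begin{remark}
The deformation theorem does not extend to curves. Take a smooth curve
$Y$ of multidegree $(k,\dots,k)$, and let $e$ be the degree of $\M$ with
respect to $\Theta$. As $k\to\infty$, the number
$\dim H^1(Y,T_Y)=\frac32\deg K_Y$ grows like
$\frac32(\delta-1)ek^\delta$. On the other hand,
$\dim\cN\leq 3g-3+(\delta-1)\dim H^0(\M,\Theta^k)$, and this bound grows
like $(\delta-1)ek^\delta/\delta!$.

For surfaces we leave open the case $h>1$, and the case $h=1$,
$n\geq3$ with $k$ below the bound of Theorem \ref{surf}. The latter
would follow from \eqref{bott} for all $\ell\geq\delta-4$.
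\end{remark}

\end{document}
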